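\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\Repair}{\textnormal{\textsc{Repair}}}
\newcommand{\Partial}{\textnormal{\textsc{Partial}}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.}\ }

\title{Optimal Update Repairs for Unary Functional Dependencies:\\
A Short Proof of the Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For which functional dependencies (FDs) can we efficiently find the fewest cell changes that make a table consistent? Kimelfeld and Livshits (2026) answered this question for unary FDs: the problem is solvable in polynomial time when each component of the FD set has a common left-hand side or is a matching constraint, and it is NP-hard otherwise. Their proof treats six kinds of hard FD sets separately. We give a short, self-contained proof of the same dichotomy. Its main ingredient is a simulation of blank cells, which a repair may fill free of charge. With blanks available, all hard cases follow from two small reductions on three attributes, one from 3SAT and one from three-dimensional matching.
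\end{abstract}

\section{Introduction}

Consider a table whose rows contradict one another under a set of functional dependencies (FDs). \emph{How hard is it to remove the contradictions while overwriting as few cells as possible?} A consistent table obtained in this way is an \emph{optimal update repair}, or \emph{optimal U-repair}. The notion belongs to the theory of database repairs begun by Arenas, Bertossi and Chomicki~\cite{ABC}. Its complexity was studied by Kolahi and Lakshmanan~\cite{KoL}, who proved hardness for $\{A\ra B,B\ra C\}$, and by Livshits, Kimelfeld and Roy~\cite{LKR}, who found several tractable classes.

Kimelfeld and Livshits~\cite{KL} recently showed that every set of \emph{unary} FDs outside these classes is NP-hard. Their proof uses the theorem of Kolahi and Lakshmanan together with four gadget reductions: from multiway cut, from vertex cover, from 3SAT, and from a triangle-free variant of three-dimensional matching whose hardness they first establish. Two padding reductions supply further hard FD sets. An analysis of strongly connected components and convex sets of attributes then locates a hard case inside every remaining FD set.

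We prove their theorem with much less machinery. Every FD set outside the tractable classes has two attributes $A$ and $B$ that determine a third attribute $C$, and we show that \emph{any} such triple is a source of hardness. We need only distinguish whether or not $A$ and $B$ determine each other, and each possibility takes one reduction with a short counting argument. The only outside facts used for hardness are the NP-completeness of two textbook problems.

\section{Preliminaries}

Our terminology is mostly that of~\cite{KL}.

\paragraph{Relations.}
A \emph{schema} $R$ is a finite set of attributes, and a \emph{tuple} over $R$ gives each attribute a value from a countably infinite domain. A \emph{relation} is a finite indexed family of tuples, so it may contain duplicates. A value is \emph{fresh} if it has not yet been used in the construction at hand.

\paragraph{Functional dependencies.}
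A relation, or a set of tuples, \emph{satisfies} the FD $X\ra Y$ if any two of its tuples that agree on the attributes $X$ agree on the attributes $Y$. The FD is \emph{unary} if $|X|=1$ and \emph{trivial} if $Y\subseteq X$. By splitting right-hand sides and discarding trivial parts, we regard a set $\Delta$ of unary FDs as consisting of FDs $A\ra B$ between distinct single attributes. The pair $\{A\ra B,B\ra A\}$ is a \emph{matching constraint}, written $A\lra B$. An FD set has a \emph{common lhs} if all its FDs have the same left-hand side.

We say that $A$ \emph{determines} $B$ if $\Delta$ implies $A\ra B$. This relation is reflexive and transitive. Attributes that determine each other are \emph{equivalent}. For a set $U$ of attributes, $\Delta_U$ consists of all FDs $A\ra B$ such that $A,B\in U$ are distinct and $A$ determines $B$.

\paragraph{The FD graph.}
The \emph{FD graph} has a node for each attribute of $\Delta$, and an edge from $A$ to every other attribute that $A$ determines. The \emph{weakly connected components} of $\Delta$ are obtained by grouping its FDs according to the weakly connected components of this graph.

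\section{Optimal Update Repairs}

We now define the problem, recall what is known about it, and outline the proof.

\subsection{Problem Definition}

The schema $R$ and the FD set $\Delta$ are fixed. An \emph{update} of a relation $r$ is obtained by overwriting cells with arbitrary values, and its \emph{cost} is the number of cells changed. It is \emph{consistent} if it satisfies $\Delta$. An \emph{optimal U-repair} is a consistent update of least cost. We prove hardness for the decision problem $\Repair(\Delta)$, which asks whether a given relation has a consistent update of cost at most a given budget $K\in\mathbb N$.

\paragraph{Partial relations.}
Our reductions pass through an auxiliary problem. In a \emph{partial relation}, each cell is either \emph{filled} with a value or \emph{blank}, written $\bot$, and every tuple has at least one filled cell. Let $T$ be a finite nonempty set of tuples without blanks, which we call \emph{targets}. For a tuple $t$ of a partial relation $r$, let $d(t,T)$ be the least number of filled cells in which $t$ differs from a member of $T$, and put
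\[
  \cost(r,T)=\sum_{t\in r}d(t,T),
\]
counting duplicates. We say that $T$ \emph{covers} $t$ if $d(t,T)=0$.

\begin{center}
\fbox{\begin{tabular}{rl}
\textbf{Problem:} & $\Partial(\Delta)$\\ \hline
\textbf{Input:} & A partial relation $r$ and a budget $K\in\mathbb N$.\\
\textbf{Goal:} & Decide whether some $T$ satisfies $\Delta$ and has $\cost(r,T)\le K$.
\end{tabular}}
\end{center}
This is the repair problem in which blanks are filled for free: we choose $T$ and move every tuple to a nearest target.

\subsection{State of Affairs}

Livshits, Kimelfeld and Roy~\cite{LKR} showed that components can be repaired independently, and gave polynomial-time algorithms for unary FDs with a common lhs and for a matching constraint. On the negative side, the case $A\ra B\ra C$ goes back to~\cite{KoL}. Hardness for the other unary FD sets is due to Kimelfeld and Livshits~\cite{KL}, who also discuss the errors in earlier arguments for $A\lra B\ra C$ and $A\ra C\la B$. Theirs is the only previous proof of the dichotomy that we know.

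\subsection{Main Result}

We give a new proof of the following theorem.

\begin{theorem}[Kimelfeld and Livshits~\cite{KL}]\label{thm:main}
Let $\Delta$ be a set of nontrivial unary FDs. If each weakly connected component of $\Delta$ has a common lhs or is a matching constraint, then an optimal U-repair is computable in polynomial time. In all other cases $\Repair(\Delta)$ is NP-hard, and hence so is computing an optimal U-repair.
\end{theorem}

The algorithms are those of~\cite{LKR}, and Appendix~\ref{app:easy} includes them with proofs. The body of the paper concerns hardness.

\subsection{Proof Strategy}

Section~\ref{sec:three} shows that $\Partial(\Gamma)$ is NP-hard for the FD sets $\Gamma$ on three attributes in which $A$ and $B$ determine $C$. Each of its two reductions serves several FD sets at once, because the lower bound on the cost uses fewer FDs than the intended solution satisfies. Section~\ref{sec:general} passes to the general case. It brings in the other attributes that determine $C$ as blank columns, and then eliminates all blanks in one step.

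Several ideas come from~\cite{KL}: describing a repair by its targets, placing clauses, variables and literals in three columns, representing a triple of a matching instance by tuples that carry two of its elements, guarding a private value by an enforcing group, and padding with constant columns. Expressing three-dimensional assignment through costs on pairs is older; see Crama and Spieksma~\cite{CS}. The new ingredients are the general simulation of blanks (Lemma~\ref{lem:blanks}) and the two gadgets it permits. In particular, our matching gadget puts the triples that are \emph{absent} from the instance into the relation, which removes the need for triangle-free instances.

\section{Two Attributes That Determine a Third}\label{sec:three}

In this section, $\Gamma$ is a set of unary FDs over $\{A,B,C\}$ that contains $A\ra C$ and $B\ra C$. Tuples are written in the order $A,B,C$.

\subsection{Inequivalent Determinants}

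The first reduction handles $A\ra C\la B$, $A\ra B\ra C$ and $A\ra B\lra C$.

\begin{proposition}\label{prop:sat}
If no FD of $\Gamma$ has right-hand side $A$, then $\Partial(\Gamma)$ is NP-hard.
\end{proposition}

\begin{proof}
We use 3SAT, which is NP-complete for formulas with exactly three distinct variables in each clause~\cite{GJ}. Write $x^+$ and $x^-$ for the two literals of a variable $x$, and treat clauses, variables and literals as distinct values.

\step{Construction}
The \emph{gadget} of a clause $a$ has twelve tuples: for each literal $\ell$ of $a$, with variable $x$, it contains
\[
  (a,x,\bot),\qquad (\bot,x,x^+),\qquad (\bot,x,x^-),\qquad (a,\bot,\ell).
\]
The partial relation $r$ consists of the gadgets of all $m$ clauses, with duplicates kept, and $K=7m$.

\step{From a satisfying assignment to targets}
Let $\ell_x$ be the true literal of $x$. Put $(x,x,\ell_x)$ in $T$ for each variable $x$. For each clause $a$, choose one variable $x$ with $\ell_x\in a$ and put $(a,x,\ell_x)$ in $T$. The targets have distinct $A$-values and satisfy $B\lra C$, so they satisfy $\Gamma$. Five tuples of each gadget are covered: the three of the form $(\bot,x,\ell_x)$, and $(a,x,\bot)$ and $(a,\bot,\ell_x)$ for the chosen $x$. Each of the other seven agrees with a target in its first filled cell, and so costs at most $1$. Hence $\cost(r,T)\le 7m$.

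\step{From targets to a satisfying assignment}
Let $T$ satisfy $\Gamma$, with $\cost(r,T)\le 7m$. By $B\ra C$, at most one of $(\bot,x,x^+)$ and $(\bot,x,x^-)$ is covered. If one is, make its literal true, and otherwise assign $x$ arbitrarily.

Fix a clause $a$. For a variable $x$ of $a$, at most two of $(a,x,\bot)$, $(\bot,x,x^+)$ and $(\bot,x,x^-)$ are covered. Call $x$ \emph{tight} if two are. In that case $B\ra C$ gives $(a,x,\ell_x)\in T$, where $\ell_x$ is the true literal of $x$. By $A\ra C$, at most one variable of $a$ is tight, and at most one of the three tuples $(a,\bot,\ell)$ is covered. So at most $(2+1+1)+1=5$ tuples of the gadget are covered, and it costs at least $7$.

The budget forces equality for every clause $a$. Thus $a$ has a tight variable $x$, and $(a,\bot,\ell)$ is covered for some literal $\ell$ of $a$. Then $\ell=\ell_x$ by $A\ra C$, so $a$ is satisfied.
\end{proof}

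\subsection{Equivalent Determinants}

The second reduction handles $A\lra B\ra C$ and $A\lra B\lra C$.

\begin{proposition}\label{prop:3dm}
If $\Gamma$ contains $A\lra B$, then $\Partial(\Gamma)$ is NP-hard.
\end{proposition}

\begin{proof}
An instance of three-dimensional matching consists of disjoint sets $X,Y,Z$ of size $q$ and a set $S\subseteq X\times Y\times Z$. It asks for a \emph{perfect matching}, that is, $q$ pairwise disjoint triples of $S$. The problem is NP-complete even when each element lies in at most three triples of $S$ (see~\cite[Problem~SP1]{GJ} and~\cite{DF}). Take such an instance, with $q\ge2$.

\step{Construction}
The \emph{faces} of a triple $t=(a,b,c)\in X\times Y\times Z$ are $(a,b,\bot)$, $(a,\bot,c)$ and $(\bot,b,c)$. Each of the $q^3$ triples $t$ contributes a \emph{gadget} to $r$, with duplicates kept:
\begin{itemize}
\item if $t\in S$, the gadget consists of the three faces of $t$;
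\item if $t\notin S$, the gadget is the single tuple $t$.
\end{itemize}
The budget is $K=2q^3+|S|-3q^2$.

Given targets $T$, let $p(t)$ be the number of faces of $t$ that $T$ covers, whether or not they occur in $r$. Define $\lambda(t)=3-p(t)$ for $t\in S$ and $\lambda(t)=2-p(t)$ for $t\notin S$. Each face belongs to $q$ triples, so if $T$ covers $f$ distinct faces, then
\begin{equation}\label{eq:sum}
  \sum_{t\in X\times Y\times Z}\lambda(t)\;=\;2q^3+|S|-qf\;=\;K+q(3q-f).
\end{equation}

\step{From a perfect matching to targets}
Let $T$ be the matching itself. It satisfies every unary FD, and $f=3q$. Every element occurs in a target, so an uncovered face costs $1$, and the gadget of $t\in S$ costs $\lambda(t)$. Now let $t\notin S$. Two covered faces of $t$ would share an element, so they would be covered by the same target, namely $t$. As $T\subseteq S$, this shows that $p(t)\le1$. The tuple $t$ costs $1$ if $p(t)=1$ and $2$ if $p(t)=0$, which is again $\lambda(t)$. By~\eqref{eq:sum}, $\cost(r,T)=K$.

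\step{From targets to a perfect matching}
Let $T$ satisfy $\Gamma$, with $\cost(r,T)\le K$. The gadget of $t\in S$ has $\lambda(t)$ uncovered faces, so it costs at least $\lambda(t)$. The gadget of $t\notin S$ costs at least $2$ if $p(t)=0$, and at least $1$ if $p(t)\in\{1,2\}$, since then $t\notin T$. So it too costs at least $\lambda(t)$, and strictly more if $p(t)\ge2$.

By $A\ra B$, $A\ra C$ and $B\ra C$, at most $q$ faces of each of the three forms are covered, so $f\le3q$. By~\eqref{eq:sum}, the budget forces equality in all these bounds. Therefore:
\begin{enumerate}
\item[(i)] exactly $q$ faces of each form are covered;
\item[(ii)] every triple with at least two covered faces belongs to $S$.
\end{enumerate}
By (i), $A\ra B$ and $A\ra C$, every $a\in X$ has covered faces $(a,b_a,\bot)$ and $(a,\bot,c_a)$ with $b_a\in Y$ and $c_a\in Z$. Then $(a,b_a,c_a)$ is in $T$ by $A\ra C$, and in $S$ by (ii). The elements $b_a$ are distinct by $B\ra A$. Suppose that $c_a=c_{a'}=c$ for some $a\ne a'$. Each of the four triples in $\{a,a'\}\times\{b_a,b_{a'}\}\times\{c\}$ then has both of its faces through $c$ covered. By (ii), $c$ lies in four triples of $S$, a contradiction. So the $q$ triples $(a,b_a,c_a)$ form a perfect matching.
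\end{proof}

\section{Generalization via Blank Cells}\label{sec:general}

Fix a set $\Delta$ of unary FDs. We first observe that, when blanks are allowed, hardness passes from any set of attributes to any larger set.

\begin{lemma}[Adding attributes]\label{lem:add}
If $U\subseteq P$ are sets of attributes, then $\Partial(\Delta_U)$ reduces in polynomial time to $\Partial(\Delta_P)$.
\end{lemma}

\begin{proof}
Add a blank column for each attribute of $P\setminus U$, and keep the budget. Targets that satisfy $\Delta_P$ project to targets that satisfy $\Delta_U$, at the same cost.

Conversely, let $T$ satisfy $\Delta_U$. For $D\in P$, let $U_D$ be the set of attributes of $U$ that $D$ determines. Extend each target by giving it, in each $D\in P\setminus U$, a value that encodes its restriction to $U_D$. The cost is unchanged. Two extended targets agree on $D$ if and only if they agree on $U_D$: for $D\notin U$ by construction, and for $D\in U$ because $T$ satisfies $\Delta_U$. If $D$ determines $E$, then $U_E\subseteq U_D$, so the extended targets satisfy $D\ra E$.
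\end{proof}

Next, we eliminate the blanks. We replace each blank by a private value, and arrange that a tuple can retain this value only by using it as its $C$-value. A repair may profit from doing so, but only a bounded number of times, however often the input is replicated. Replication therefore makes the profit negligible.

\begin{lemma}[Eliminating blanks]\label{lem:blanks}
Let $C$ be an attribute, and let $P$ be the set of all attributes that determine $C$, including $C$. Then $\Partial(\Delta_P)$ reduces in polynomial time to $\Repair(\Delta)$.
\end{lemma}

\begin{proof}
It suffices to reduce to $\Repair(\Delta_P)$. Indeed, extend a relation over $P$ to the whole schema by constant columns. These columns satisfy every FD whose right-hand side is outside $P$, and all other FDs of $\Delta$ belong to $\Delta_P$ by transitivity. So consistent updates over $P$ extend at no cost, and consistent updates of the extension project back to $P$ at no greater cost.

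\step{Construction}
Let $(r,K)$ be an instance of $\Partial(\Delta_P)$ with $n$ filled cells and $\beta$ blanks. Targets never cost more than $n$, so we may assume that $K\le n$. Set $N=n+1$ and $K^*=N(K+\beta)$. The relation $r^*$, with budget $K^*$, has two kinds of tuples.
\begin{itemize}
\item \emph{Main tuples.} Take $N$ copies of each tuple of $r$, and replace each blank of each copy by its own fresh value, called a \emph{private} value.
\item \emph{Enforcing groups.} For each private value $v$, take $K^*+1$ copies of $(v,\dots,v)$.
\end{itemize}
The construction takes polynomial time.

\step{From targets to a consistent update}
Let $T$ satisfy $\Delta_P$, with $\cost(r,T)\le K$. After renaming values that do not occur in $r$, we may assume that $T$ has no private values. Replace every copy of a tuple $t$ by a target nearest to $t$, and leave the enforcing groups alone. Each group now shares no value with any tuple outside it, so the update is consistent. It costs at most $N(K+\beta)$.

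\step{From a consistent update to targets}
Let $s$ be a consistent update of $r^*$ of cost at most $K^*$. Some tuple in each enforcing group is unchanged, and every attribute determines $C$. Hence a main tuple that retains a private value $v$ has $C$-value $v$ in $s$. Call such a tuple \emph{marked}. It follows that a marked tuple retains exactly one private value. It also follows that two marked tuples differ on $C$ in $s$, and therefore on every attribute. In particular, each filled cell of $r$ is retained by at most one marked copy of its tuple. Thus
\begin{equation}\label{eq:few}
  \text{at most $n$ marked tuples retain a filled cell.}
\end{equation}

Let $T$ be the set of tuples of $s$, enlarged as follows. As long as some $t\in r$ agrees with no member of $T$ in any filled cell, fill its blanks with fresh values and add it to $T$. The added tuple agrees with no other target on any attribute, so $T$ still satisfies $\Delta_P$. In the end, every $t\in r$ has $\beta_t+d(t,T)\le|P|-1$, where $\beta_t$ is its number of blanks.

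We now bound the number of cells that $s$ changes in a copy of $t$.
\begin{itemize}
\item An unmarked copy has at least $\beta_t+d(t,T)$ changes.
\item A marked copy that retains no filled cell has $|P|-1\ge\beta_t+d(t,T)$ changes.
\item Any other marked copy has at least $\beta_t-1+d(t,T)$ changes.
\end{itemize}
Summing over the main tuples and using~\eqref{eq:few}, we get
\[
  N(K+\beta)\;\ge\;N\bigl(\beta+\cost(r,T)\bigr)-n .
\]
Since $n<N$ and costs are integers, $\cost(r,T)\le K$.
\end{proof}

It remains to find the three attributes.

\begin{lemma}[Existence of two determinants]\label{lem:triple}
If some weakly connected component of $\Delta$ has no common lhs and is not a matching constraint, then there are distinct attributes $A,B,C$ such that both $A$ and $B$ determine $C$.
\end{lemma}

\begin{proof}
Suppose that every node of the FD graph has at most one incoming edge, and consider any component. If it has consecutive edges $D\ra E\ra F$, then $F=D$, since otherwise both $D$ and $E$ have edges to $F$. No further edge enters $\{D,E\}$, and none leaves it, since its head would have edges from both. So the component is $D\lra E$. If there are no consecutive edges, take a node $D$ with an outgoing edge. No edge enters $D$, and its out-neighbors meet no edges other than those from $D$. So $D$ is a common lhs of the component.
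\end{proof}

\begin{proof}[Proof of the hardness side of Theorem~\ref{thm:main}]
Take $A,B,C$ from Lemma~\ref{lem:triple}, and let $\Gamma=\Delta_{\{A,B,C\}}$. If $A$ and $B$ are equivalent, then Proposition~\ref{prop:3dm} applies to $\Gamma$. Otherwise, we may assume by symmetry that $B$ does not determine $A$. Then neither does $C$, because $B$ determines $C$, and Proposition~\ref{prop:sat} applies. In both cases $\Partial(\Gamma)$ is NP-hard. Let $P$ be the set of attributes that determine $C$. Lemma~\ref{lem:add} reduces $\Partial(\Gamma)$ to $\Partial(\Delta_P)$, and Lemma~\ref{lem:blanks} reduces the latter to $\Repair(\Delta)$.
\end{proof}

\section{Conclusions}

Computing an optimal U-repair under unary FDs is NP-hard as soon as two attributes determine a third, and is tractable otherwise. Blank cells allow the hardness proof to work on those three attributes alone, however they sit within the FD set.

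Our argument does not settle the classification for general FDs, which~\cite{KL} leaves open. Lemma~\ref{lem:blanks} relies on a single retained value fixing the $C$-value of its tuple, and this can fail when left-hand sides are larger. Finding out which general FD sets can simulate blanks may be a useful first step.

\begin{thebibliography}{9}

\bibitem{ABC}
M.~Arenas, L.~Bertossi, and J.~Chomicki.
Consistent query answers in inconsistent databases.
In \emph{PODS}, pages 68--79, 1999.

\bibitem{CS}
Y.~Crama and F.~C.~R. Spieksma.
Approximation algorithms for three-dimensional assignment problems with triangle inequalities.
\emph{European Journal of Operational Research}, 60:273--279, 1992.

\bibitem{DF}
M.~E. Dyer and A.~M. Frieze.
Planar 3DM is NP-complete.
\emph{Journal of Algorithms}, 7(2):174--184, 1986.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
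W.~H. Freeman, 1979.

\bibitem{KL}
B.~Kimelfeld and E.~Livshits.
Optimal repairs for unary functional dependencies: Resolving the case of updates.
arXiv:2608.15328, 2026.

\bibitem{KoL}
S.~Kolahi and L.~V.~S. Lakshmanan.
On approximating optimum repairs for functional dependency violations.
In \emph{ICDT}, pages 53--62, 2009.

\bibitem{LKR}
E.~Livshits, B.~Kimelfeld, and S.~Roy.
Computing optimal repairs for functional dependencies.
\emph{ACM Transactions on Database Systems}, 45(1), Article~4, 2020.

\end{thebibliography}

\appendix

\section{The Tractable Side of Theorem~\ref{thm:main}}\label{app:easy}

We recall the algorithms of~\cite{LKR}. Different components involve disjoint columns, and the cost is a sum over columns, so each component can be repaired separately. In a consistent update, the unchanged tuples form a consistent subrelation, and every other tuple costs at least $1$. It is therefore enough to find a largest consistent subrelation and to repair each remaining tuple with one change.

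\paragraph{Common lhs.}
Write the component as $A\ra X$. Among the tuples with a given $A$-value, keep a largest class that agrees on $X$. This gives a largest consistent subrelation. Give each remaining tuple its own fresh $A$-value.

\paragraph{Matching constraint.}
For $A\lra B$, form the bipartite graph with the $A$-values on one side and the $B$-values on the other. Each pair that occurs in the relation is an edge, weighted by its number of occurrences. A subrelation is consistent exactly when its pairs form a matching, so a maximum-weight matching $M$, computable in polynomial time, gives a largest one. The weights are positive, so every pair outside $M$ shares an endpoint with an edge of $M$. One change turns it into that edge.

\end{document}
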